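\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{array, longtable}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}

\begin{document}

\title{Application of the Hodge Index Theorem to Quantum MDS Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Most known quantum maximum-distance-separable (MDS) codes come from self-orthogonal algebraic geometry codes.
We ask how large a minimum distance this method can give, when the curve and the symplectic form on each coordinate may be chosen freely.
Let $q$ be a power of the prime $p$. If the stabilizer of a $q$-ary quantum code of length $n$ is an algebraic geometry code of genus $g$ over $\F_{q^2}$, we prove that
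$$
d\leq\max\Big\{\frac{n-2}{p+1}+2,\ \ g+\frac{q+1}{2}+\sqrt{\frac{(q-1)^2}{4}+g^2q}\,\Big\}.
$$
The first term is attained, and the second is attained asymptotically.
For the Hermitian construction we get $d\leq q+1+g(\sqrt q+1)$, which extends a theorem of Ball from Reed--Solomon codes to all curves.
Consequently, the recently found quantum MDS codes of distance $\frac{q^2-1}{p+1}+2$ cannot be improved on any curve of genus up to about $q^{3/2}/(p+1)$, for non-prime $q$.
Similar bounds are proved for additive codes from places of any degree, for alternant codes, and for codes of small displacement rank.
\end{abstract}

\section{Introduction}
Quantum codes protect quantum information from noise, and the amount of protection is measured by the minimum distance.
For a stabilizer code with parameters $[[n,n-2k,d]]_q$, the quantum Singleton bound says that $d\leq k+1$ (see \cite{Rains}, \cite{Ketkar}).
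The code is a quantum maximum-distance-separable (MDS) code when $d=k+1$.
Throughout the paper $q=p^m$, where $p$ is a prime.

The usual source of such codes is the following result (see \cite{Ashikhmin}).

{\it Theorem 1.1 (Hermitian Construction):~ Every Hermitian self-orthogonal $[n,k]$ MDS code over $\F_{q^2}$ gives a quantum MDS code with parameters $[[n,n-2k,k+1]]_q$.}

Much effort has gone into making $d$ large.
Grassl, Beth and R\"otteler \cite{Grassl} reached $d=q$ at length $q^2$.
Kai, Zhu and Li \cite{Kai} and Chen, Ling and Zhang \cite{CLZ} used constacyclic codes to pass $\frac q2+1$ at shorter lengths.
All these codes are generalized Reed--Solomon (GRS) codes, and Ball \cite{Ball} proved that a Hermitian self-orthogonal GRS code has $k\leq q$, so that $d\leq q+1$.

There are two natural ways around Ball's theorem.
One is to replace the projective line by another curve, that is, to use algebraic geometry (AG) codes (see \cite{JinXing}, \cite{Matsumoto}).
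The other is to replace the Hermitian form by a different symplectic form on each coordinate.
The second has just succeeded: for non-prime $q$, Reed--Solomon codes give quantum MDS codes of length $q^2+1$ with $d>q+1$ (see \cite{Beyond} and Example~\ref{twisted}).

This raises the question of how far the two methods can go, separately or together.
The general upper bounds are $d\leq\frac n2+1$ and $n\leq q^2+d-2$ for $d\geq3$ (see \cite{Huber}).
For stabilizers linear over $\F_{q^2}$ and $d\geq5$, the proof of the linear MDS conjecture \cite{MDS} gives $n\leq q^2+1$.
These bounds leave room for $d$ near $q^2/2$, and we know of no earlier analogue of Ball's theorem in positive genus.

In this paper we answer the question for AG codes. Put
\begin{equation}\label{theta}
\theta(s,g)=\frac{s+1}{2}+\sqrt{\frac{(s-1)^2}{4}+g^2s}.
\end{equation}
This function increases with $s\geq1$, and $\theta(s,0)=s$, $\theta(s,1)=s+1$, $\theta(s,g)\leq s+g\sqrt s$.
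More precisely, we prove the following four bounds.
\begin{itemize}
\item[(i)] A Hermitian self-orthogonal AG code of genus $g$ over $\F_{q^2}$ has dimension
$$k\leq g+\max\{q,\ \theta(q,g)-1\}.$$
This is attained for $g=0$ and $g=1$, for every $q$, and asymptotically by a family of growing genus.

\item[(ii)] If an AG code of genus $g$ over $\F_{q^2}$ is a stabilizer for any choice of symplectic forms on the coordinates, then
$$d\leq\max\Big\{\frac{n-2}{p+1}+2,\ \theta(q,g)+g\Big\}.$$
The first term is attained at $n=q^2+1$.

\item[(iii)] If the curve is defined over any subfield of $\F_{q^2}$, and the coordinates are disjoint divisors of the appropriate degree, then
$$d\leq\frac{n}{p+1}+O(q+g\sqrt q).$$

\item[(iv)] A quantum MDS code whose stabilizer is $\F_q$-linear in the usual sense and has displacement rank $\delta$ (see Subsection~\ref{displacement}) satisfies
$$d\leq4(q-1)\delta+1.$$
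\end{itemize}
The first three bounds do not assume the MDS property.
With a recent classification of arcs \cite{Arcs}, bound (ii) shows for $p\geq5$ that $\frac{q^2-1}{p+1}+2$ is exactly the largest distance of a quantum MDS code of length $q^2+1$ with an $\F_{q^2}$-linear stabilizer.
We do not obtain a bound for arbitrary quantum MDS codes. For example, it remains open whether every quantum MDS code of prime dimension $q$ has $d=O(q)$.

The key step is to show that the products $fh^s$ of sections of a line bundle $L$ span all sections of $L^{s+1}$, where $s$ is a power of $p$.
For $s=1$ this is a classical theorem (see \cite{Mumford}), and sums of such products are the auxiliary functions of Stepanov and Bombieri \cite{Bombieri}.
We use intersection theory on a product of two curves, as in the proof of Weil's bound by Mattuck and Tate \cite{MattuckTate} and Grothendieck \cite{Grothendieck}.
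The idea of finding positive classes on such a product from the index theorem and adjunction is taken from Vojta \cite{Vojta}.
In genus zero the step reduces to counting monomials, as in \cite{Ball}; see also \cite{WanZhu} for Galois self-orthogonal GRS codes.

\section{Existence conditions for self-orthogonal algebraic geometry codes}
In this section we fix notation and prove the necessary condition from which our first bounds follow.

\subsection{Review of stabilizer codes and algebraic geometry codes}
Let $V_1,\dots,V_n$ be $\F_p$-spaces with $q^2$ elements each.
Let $\omega_i$ be a nondegenerate alternating $\F_p$-bilinear form on $V_i$. We call the $\omega_i$ {\it local forms}.
A {\it stabilizer} is an $\F_p$-subspace $C\subseteq\bigoplus V_i$ on which $\omega=\sum\omega_i$ vanishes. We write $|C|=q^{2k}$.

A symplectic basis identifies $(V_i,\omega_i)$ with $\F_q^2$ and its trace-symplectic form.
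Hence $C$ defines an $[[n,n-2k,d]]_q$ code, and every stabilizer code arises in this way (see \cite{Ashikhmin}, \cite{Ketkar}).
If $C$ projects onto every set of $t$ coordinates, then $d\geq t+1$.
The quantum code is MDS if and only if this holds with $t=k$ (see \cite{Rains}).
The Hermitian construction is the case $V_i=\F_{q^2}$ and $\omega_i(x,y)=\Tr(\beta xy^q)$, where $\beta^q=-\beta\neq0$.
Here and below, $\Tr$ without a subscript is the trace to $\F_p$.

The next lemma describes all the other choices.
\begin{lem}\label{forms}
Let $K=\F_{p^h}$. Every $\F_p$-bilinear form on $K$ can be written uniquely as
\begin{equation}\label{expand}
(x,y)\longmapsto\sum_{j\in\mathbb{Z}/h}\Tr\big(a_jxy^{p^j}\big),\qquad a_j\in K.
\end{equation}
If the form is alternating, then $a_0=0$, and $a_j=0$ if and only if $a_{-j}=0$.

Suppose that the $i$th coordinate of $K^n$ carries the form with coefficients $a_{ij}$, and that the sum of these forms vanishes on a $K$-linear code $C$. Then
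$\sum_ia_{ij}c_i(c_i')^{p^j}=0$ for every $j$ and all $c,c'\in C$.
\end{lem}
\begin{proof}
Extend scalars from $\F_p$ to $K$ and use the maps $x\mapsto x^{p^u}$, $u\in\mathbb{Z}/h$, as coordinates.
The matrix of (\ref{expand}) then has the entry $a_j^{p^u}$ in position $(u,u+j)$.
This gives uniqueness, and existence follows because there are $p^{h^2}$ bilinear forms.
The matrix of an alternating form is skew-symmetric with zero diagonal, which gives the second statement.
For the last one, evaluate the sum of the forms at $(xc,yc')$ with $x,y\in K$ and use uniqueness.
\end{proof}

By a {\it curve} we mean a smooth, projective, geometrically connected curve, except when we speak of irreducible curves on a surface.
Let $Z$ be a curve of genus $g$ over a finite field $K$.
Let $P_1,\dots,P_n$ be distinct rational points, $n\geq1$, and let $L$ be a line bundle of degree $\ell$.
Choose a basis in the fibre of $L$ at each $P_i$. The code
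$$
C=\big\{(f(P_1),\dots,f(P_n))\,\big|\,f\in H^0(Z,L)\big\}\subseteq K^n
$$
is an {\it AG code of genus $g$ and degree $\ell$}.
Since the bases are arbitrary, all column multipliers are allowed. The AG codes of genus zero are the GRS codes, including the extended ones.
The Riemann--Roch theorem gives
\begin{equation}\label{RR}
\dim C\leq\max\{g,\ \ell+1-g\},\qquad\qquad C=K^n\ \hbox{ if }\ \ell>n+2g-2.
\end{equation}

We need two results on surfaces.
Let $S=Z\times Z'$ be a product of two curves over an algebraically closed field of characteristic $p$.
Let $F_1$ and $F_2$ be the numerical classes of $\{P\}\times Z'$ and $Z\times\{P'\}$.

\begin{Theorem}(Hodge index theorem, \cite[V.1.9 and Exercise V.1.9]{Hartshorne})\label{Hodge}
The symmetric pairing
$$\langle D,E\rangle=(D\cdot F_1)(E\cdot F_2)+(D\cdot F_2)(E\cdot F_1)-D\cdot E$$
on the divisors of $S$ is positive semidefinite.
\end{Theorem}

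\begin{Theorem}(Raynaud, \cite[Corollaire 2.8]{DI})\label{Kodaira}
If $A$ is an ample line bundle on $S$, then $H^1(S,K_S\otimes A)=0$.
\end{Theorem}

The cited corollary gives $H^1(A^{-1})=0$ on every smooth projective surface that lifts to the Witt vectors of length two, in every positive characteristic.
Curves lift, so $S$ lifts, and Serre duality gives the form above.

\subsection{Existence conditions}
Let $Z$ and $Z'$ both have genus $g$, and put $H=F_1+F_2$.
The class $H$ is ample, and the canonical class is numerically $(2g-2)H$.
A {\it graph of degree $s$} is the graph in $S$ of a finite morphism $Z\to Z'$ or $Z'\to Z$ of degree $s$.
A real divisor class is {\it nef} if it meets every irreducible curve nonnegatively.

\begin{lem}\label{nef}
If $\Gamma$ is a graph of degree $s$, then $\theta(s,g)H-\Gamma$ is nef.
\end{lem}
\begin{proof}
By symmetry we may assume that $\Gamma\cdot F_1=1$ and $\Gamma\cdot F_2=s$.
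The curve $\Gamma$ is smooth of genus $g$, so adjunction gives $\Gamma^2=s(2-2g)$. Thus $\langle\Gamma,\Gamma\rangle=2gs$.

Let $Y\subset S$ be an irreducible curve, and put $y_i=Y\cdot F_i$. We claim that
\begin{equation}\label{CS}
|\langle Y,\Gamma\rangle|\leq2g\sqrt{sy_1y_2}.
\end{equation}
By Theorem~\ref{Hodge}, the Cauchy--Schwarz inequality holds for $\langle\,,\rangle$.
If $g=0$, then $\langle\Gamma,\Gamma\rangle=0$. If $Y$ is a fibre, then $\langle Y,Y\rangle=0$. In both cases (\ref{CS}) follows.

Suppose that $g,y_1,y_2\geq1$.
The normalization of $Y$ maps onto $Z$, so $Y$ has arithmetic genus at least $g$.
Adjunction gives $Y^2+(2g-2)(y_1+y_2)\geq2g-2$. Since $y_1+y_2-1\leq y_1y_2$, we obtain
$$
\langle Y,Y\rangle=2y_1y_2-Y^2\leq2y_1y_2+(2g-2)(y_1+y_2-1)\leq2gy_1y_2 .
$$
This proves (\ref{CS}). It follows that
$$
Y\cdot\Gamma\leq sy_1+y_2+2g\sqrt{sy_1y_2}.
$$
The right side is the value at $(\sqrt{y_1},\sqrt{y_2})$ of the quadratic form with matrix
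$\left(\begin{smallmatrix}s&g\sqrt s\\ g\sqrt s&1\end{smallmatrix}\right)$,
whose largest eigenvalue is $\theta(s,g)$.
Therefore $Y\cdot\Gamma\leq\theta(s,g)(y_1+y_2)=\theta(s,g)\,Y\cdot H$.
\end{proof}

\begin{lem}\label{vanishing}
Let $\Gamma_1,\dots,\Gamma_t$ be graphs of degrees $s_1,\dots,s_t$, and let $M$ be a line bundle on $S$ of numerical class $\ell H$.
If $\ell>2g-2+\sum_i\theta(s_i,g)$, then $H^1\big(S,M(-\sum_i\Gamma_i)\big)=0$.
\end{lem}
\begin{proof}
The line bundle $A=M(-\sum_i\Gamma_i)\otimes K_S^{-1}$ has class
$\varepsilon H+\sum_i\big(\theta(s_i,g)H-\Gamma_i\big)$ with $\varepsilon>0$.
By Lemma~\ref{nef} this is an ample class plus a nef class, so $A$ is ample by Kleiman's criterion \cite{Kleiman}.
Now apply Theorem~\ref{Kodaira}.
\end{proof}

We come to the main result of this section.
\begin{Theorem}\label{condition}
Let $C$ be an AG code of length $n$, genus $g$ and degree $\ell$ over a finite field $K$ of characteristic $p$, and let $s$ be a power of $p$.
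Suppose that some nonzero $\lambda\in K^n$ satisfies
$$\sum_{i=1}^n\lambda_ic_i(c_i')^s=0\qquad\hbox{for all } c,c'\in C.$$
Then
$$\ell\leq\max\Big\{\theta(s,g)+2g-2,\ \frac{n+2g-2}{s+1}\Big\}.$$
\end{Theorem}
\begin{proof}
Assume that $\ell$ exceeds both terms.
Let $Z'$ and $L'$ be the conjugates of $Z$ and $L$ under the automorphism $x\mapsto x^s$ of $K$.
Let $\phi:Z\to Z'$ be the relative Frobenius morphism. It has degree $s$, and $\phi^*L'=L^s$.
Every section of $L'$ is the conjugate of some $h\in H^0(Z,L)$, and it pulls back to $h^s$.

Let $\Gamma\cong Z$ be the graph of $\phi$, and let $M=L\boxtimes L'$ on $Z\times Z'$.
Lemma~\ref{vanishing}, applied over the algebraic closure of $K$, gives $H^1(M(-\Gamma))=0$.
Hence the restriction map
$$
H^0(Z,L)\otimes H^0(Z',L')=H^0(M)\longrightarrow H^0(M|_\Gamma)=H^0(Z,L^{s+1})
$$
is surjective. In other words, the products $fh^s$ with $f,h\in H^0(Z,L)$ span $H^0(Z,L^{s+1})$.
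So $\lambda$ is orthogonal to the whole AG code defined by $L^{s+1}$.
That code is $K^n$ by (\ref{RR}), because $(s+1)\ell>n+2g-2$. Thus $\lambda=0$, a contradiction.
\end{proof}

For examples we use the following converse, which is the puncturing argument of Rains \cite{Rains}.
\begin{lem}\label{converse}
Let $C$ be an AG code over $\F_{q^2}$ of genus $g$ and degree $\ell\geq\max\{0,4g-1\}$.
Suppose that the vectors $(c_i(c_i')^q)_i$, with $c,c'\in C$, do not span $\F_{q^2}^n$.
Then the same curve and line bundle give a Hermitian self-orthogonal AG code of dimension $\ell+1-g$, whose quantum code has $d\geq\ell-2g+2$.
\end{lem}
\begin{proof}
The space of vectors $\lambda$ orthogonal to these products is nonzero.
Exchanging $c$ and $c'$ shows that it is stable under conjugation, so it contains a nonzero $\lambda\in\F_q^n$.
Keep the $n'$ points with $\lambda_i\neq0$, write $\lambda_i=v_i^{q+1}$, and multiply the $i$th coordinate by $v_i$.
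The resulting code is Hermitian self-orthogonal, so its dimension is at most $n'/2$.

By (\ref{RR}) it projects onto any set of at most $\ell+1-2g$ coordinates.
This forces $n'\geq2(\ell+1-2g)>\ell$ and gives the bound on $d$.
Since $n'>\ell$, evaluation is injective, and the dimension is $\ell+1-g$.
\end{proof}

\section{New bounds for quantum MDS codes}
In this section we bound $k$ for four classes of stabilizers.
Each result also bounds $d$, since $d\leq k+1$ with equality for quantum MDS codes.

\subsection{Codes from the Hermitian construction}
\begin{Theorem}\label{Hermitian}
Let $C$ be a Hermitian self-orthogonal AG code of genus $g$ and dimension $k$ over $\F_{q^2}$. Then
$$k\leq g+\max\{q,\ \theta(q,g)-1\}\leq q+g(\sqrt q+1).$$
\end{Theorem}
\begin{proof}
Weil's bound gives $n\leq q^2+1+2gq$, so $\frac{n+2g-2}{q+1}\leq q-1+2g$.
By Theorem~\ref{condition} with $s=q$ and $\lambda=(1,\dots,1)$, we have $\ell\leq2g-1+\max\{q,\theta(q,g)-1\}$.
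The result follows from (\ref{RR}).
\end{proof}

In particular, curves of genus $o(\sqrt q)$ give only $d\leq(1+o(1))q$.
The next three examples show that the bound is sharp at both ends of its range.

\begin{Example}
For $g=0$ the bound is $k\leq q$. This is Ball's theorem, and equality occurs at length $q^2+1$ (see \cite{Ball}).
\end{Example}

\begin{Example}
For $g=1$ the bound is $k\leq q+1$.
Take an elliptic curve over $\F_{q^2}$ whose Frobenius endomorphism is $-q$ (see \cite{Waterhouse}).
Its rational points form the group $(\mathbb{Z}/(q+1))^2$, so they add up to the origin $O$.
Evaluate $L=\mathcal{O}((q+1)O)$ at all $n=(q+1)^2$ points.
The space $H^0(L^{q+1})$ has dimension $n$ and contains a nonzero section vanishing at all of them, so its image is not $\F_{q^2}^n$.
Lemma~\ref{converse} gives a Hermitian self-orthogonal code with $k=q+1$. We do not claim that this code is MDS.
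\end{Example}

\begin{Example}\label{large}
Let $q$ be a square, and let $Z$ be the Hermitian curve over $\F_q$.
It has genus $g=\frac12(q-\sqrt q)$ and $n=q^{3/2}+1$ points over $\F_q$.
Take $L$ over $\F_q$ of degree $\ell=\lfloor\frac12(n+g-2)\rfloor\geq4g-1$, evaluate at these points, and extend scalars to $\F_{q^2}$.
The code is stable under conjugation. Hence the products in Lemma~\ref{converse} lie in the code of $L^2$, which has dimension at most $2\ell+1-g<n$.
The lemma gives $k$ and $d$ both equal to $(1+o(1))g\sqrt q$ as $q\to\infty$.
This matches Theorem~\ref{Hermitian}, including the constant.
\end{Example}

\subsection{Codes with arbitrary local forms}
We now take $V_i=\F_{q^2}$ and allow any local forms, which may differ from one coordinate to the next.

\begin{Theorem}\label{main}
Let $C$ be an AG code of length $n$, genus $g$ and dimension $k$ over $\F_{q^2}$.
If $C$ is a stabilizer for some local forms, then
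$$d\leq k+1\leq\max\Big\{\frac{n-2}{p+1}+2,\ \theta(q,g)+g\Big\}.$$
\end{Theorem}
\begin{proof}
Expand the local forms as in Lemma~\ref{forms}, with $h=2m$.
They are alternating and nonzero, so the vector $(a_{ij})_i$ is nonzero for some $j$ with $1\leq j\leq m$.
By the same lemma, Theorem~\ref{condition} applies with $s=p^j$. As $p\leq s\leq q$, we get
$$\ell\leq\max\Big\{\theta(q,g)+2g-2,\ \frac{n+2g-2}{p+1},\ 0\Big\}.$$
Now use (\ref{RR}), together with $\frac{2g}{p+1}\leq g$ and $\theta(q,g)\geq2$.
\end{proof}

The first term is attained by the Reed--Solomon construction of \cite{Beyond}. We include a verification.

\begin{Example}\label{twisted}
Let $N=\frac{q^2-1}{p+1}$, and let $a$ be a primitive element of $\F_{q^2}$.
Give every coordinate the alternating form $\Tr\big(a(xy^p-x^py)\big)$.
If $y\neq0$ were in its radical, then $a^py^{p^2}=ay$, that is, $ay^{p+1}\in\F_p^*$.
Every element of $\F_p^*$ is a $(p+1)$th power in $\F_{p^2}$, so $a$ would be a $(p+1)$th power. Hence the form is nondegenerate.

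Let $C$ consist of the words $\big((f(x))_{x\in\F_{q^2}},f_N\big)$, where $\deg f\leq N$ and $f_N$ is the coefficient of $X^N$.
For two such polynomials, $fh^p$ has degree at most $q^2-1$, so $\sum_xf(x)h(x)^p=-f_Nh_N^p$.
Thus $C$ is a stabilizer. It gives a quantum MDS code with parameters $[[q^2+1,\,q^2-1-2N,\,N+2]]_q$.
\end{Example}

\begin{Corollary}\label{optimal}
The largest minimum distance is exactly $\frac{q^2-1}{p+1}+2$ in each of the following two classes of $q$-ary quantum codes.
\begin{itemize}
\item[{\bf(i)}] Codes of length at most $q^2+1$ whose stabilizer is an AG code over $\F_{q^2}$ of a genus $g$ with $q+g(\sqrt q+1)\leq\frac{q^2-1}{p+1}+2$.
\item[{\bf(ii)}] For $p\geq5$, all quantum MDS codes of length $q^2+1$ with an $\F_{q^2}$-linear stabilizer and any local forms.
\end{itemize}
\end{Corollary}
\begin{proof}
Example~\ref{twisted} belongs to both classes. The upper bound in (i) follows from Theorem~\ref{main}.
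In (ii) we may assume that $k\geq2$. The stabilizer is a linear MDS code of length $q^2+1$ over $\F_{q^2}$.
For $p\geq5$, every such code is monomially equivalent to an extended Reed--Solomon code \cite[Theorem 1 and Section 6]{Arcs}.
So Theorem~\ref{main} applies with $g=0$.
\end{proof}

The next consequence concerns low rates.
A quantum MDS code with $n=2k$ is an absolutely maximally entangled (AME) state.

\begin{Corollary}\label{lowrate}
Let the stabilizer of an $[[n,n-2k,d]]_q$ code be an AG code of genus $g$ over $\F_{q^2}$.
If $k>\frac{n-2}{p+1}+1$, then $g>\frac{k-q}{\sqrt q+1}$.
In particular, an AME state obtained in this way has $n<2q+2g(\sqrt q+1)$.
\end{Corollary}
\begin{proof}
Theorem~\ref{main} gives $k<\theta(q,g)+g\leq q+g(\sqrt q+1)$.
For $n=2k$ the hypothesis holds when $k\geq2$, and the case $k=1$ is trivial.
\end{proof}

Fix $q$, and let $n\to\infty$ with the rate $1-2k/n$ tending to $R<\frac{p-1}{p+1}$.
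The corollary gives $\limsup n/g\leq\frac{2(\sqrt q+1)}{1-R}$.
Curves over $\F_{q^2}$ can have $(q-1+o(1))g$ rational points \cite{TVZ}, but at these rates such a stabilizer can use only $O(g\sqrt q)$ of them.

Theorem~\ref{condition} also applies to constacyclic BCH codes of any length, and more generally to alternant codes.
The dual of an alternant code of designed distance $\kappa+1$ is the trace of a GRS code of dimension $\kappa$.
For primitive narrow-sense BCH codes and the Hermitian form, the exact range was found in \cite{Aly}.

\begin{Corollary}\label{alternant}
Let $G$ be a GRS code of dimension $\kappa$ over $K=\F_{q^{2t}}$.
If $\Tr_{K/\F_{q^2}}(G)$ is a stabilizer for some local forms, then $\kappa\leq q^{t+1}$.
\end{Corollary}
\begin{proof}
Let $a_{ij}$, $j\in\mathbb{Z}/2m$, be the coefficients of $\omega_i$.
The pullback of $\omega_i$ under $\Tr_{K/\F_{q^2}}$ is the form $\sum_{j\in\mathbb{Z}/2mt}\Tr(a_{ij}xy^{p^j})$ on $K$, with the coefficients repeated periodically.
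The set of integers $j$ with $(a_{ij})_i\neq0$ is nonempty, has period $2m$, and is symmetric about $0$. It therefore meets the interval $[m(t-1),mt]$.
By Lemma~\ref{forms}, Theorem~\ref{condition} applies to $G$ with some $s$ between $q^{t-1}$ and $q^t$.
Since $n\leq q^{2t}+1$, it gives $\kappa-1\leq\max\{s-2,\frac{n-2}{s+1}\}<q^{t+1}$.
\end{proof}

\subsection{Additive codes from divisors of higher degree}
Let $r^e=q^2$, where $r$ is a power of $p$. Let $Z$ be a curve of genus $g$ over $\F_r$, with a line bundle $L$ of degree $\ell$.
Let $D_1,\dots,D_n$ be effective divisors of degree $e$ with disjoint supports.
The space $V_i=H^0(D_i,L)$ has $q^2$ elements. Let $C$ be the image of $H^0(Z,L)$ in $\bigoplus V_i$, and write $|C|=q^{2k}$.

This class contains the folded Reed--Solomon codes, the univariate multiplicity codes and the polynomial remainder codes.
For $e=2$ it contains the codes of \cite{Matsumoto}.
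Here $C$ need not be $\F_{q^2}$-linear, so Lemma~\ref{forms} no longer separates the powers of Frobenius. We separate them on the surface instead.

Put $T=q+g\sqrt q$. Call $D_i$ {\it prime} if it is a single place of degree $e$.

\begin{lem}\label{small}
The $D_i$ that are not prime have total degree at most $48T$.
\end{lem}
\begin{proof}
Each of them contains its own place of some degree $t\leq e/2$. Put $u=e/2-t$.
By Weil's bound, the number of places of degree $t$ is at most
$$\frac{r^t+1+2gr^{t/2}}{t}\leq\frac{2T\,2^{-u/2}}{t}.$$
Since $e/t\leq2(1+u)$, the total degree is at most $4T\sum_u(1+u)2^{-u/2}$.
Here $u$ runs through part of $\{0,1,2,\dots\}$ or part of $\{\frac12,\frac32,\dots\}$, and in both cases the sum is less than $12$.
\end{proof}

\begin{Theorem}\label{additive}
If $C$ is a stabilizer for some local forms, then
$$k\leq\frac{n}{p+1}+\frac{61(q+g\sqrt q)}{e}.$$
\end{Theorem}
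\begin{proof}
Suppose not. We have $ek\leq\ell+1$ and $k\leq n$, so $\ell>\frac{en}{p+1}+60T$ and $en>48T$.
Let $B$ be the sum of the $D_i$ that are not prime, and put $L_1=L(-B)$.
By Lemma~\ref{small}, some $D_i$ is prime, and $L_1$ has degree
\begin{equation}\label{degree}
\ell_1>\frac{en}{p+1}+12T.
\end{equation}
Sections of $L_1$ give words of $C$ that are supported on the prime $D_i$.

Extend scalars from $\F_p$ to its algebraic closure.
Then $Z$ becomes a disjoint union $\overline Z$ of curves of genus $g$, and $L_1$ has degree $\ell_1$ on each of them.
The Frobenius morphism $\phi:\overline Z\to\overline Z$ maps each component onto a component with degree $p$.
A prime $D_i$ becomes one orbit of $\phi$, of length $2m$, with $e$ points on each component.

Let $\Sigma$ be the set of pairs $(P,P')$ of distinct points lying in the same one of these orbits.
The local forms remain alternating and nonzero, so the vanishing of $\omega$ reads
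$\sum_{\Sigma}\lambda(P,P')f(P)h(P')=0$ for all $f,h\in H^0(\overline Z,L_1)$,
where $\lambda$ is nonzero and skew-symmetric. By the K\"unneth formula,
\begin{equation}\label{relation}
\sum_{(P,P')\in\Sigma}\lambda(P,P')F(P,P')=0\qquad\hbox{for all }F\in H^0(\overline Z\times\overline Z,M),
\end{equation}
where $M=L_1\boxtimes L_1$.

Put $\Gamma_i=\{(P,\phi^iP)\}$ for $1\leq i\leq m$, and $\Gamma_{-i}=\{(\phi^iP,P)\}$ for $1\leq i<m$.
Every pair in $\Sigma$ lies on exactly one of these.
By skew-symmetry there is a pair $\sigma$ with $\lambda(\sigma)\neq0$ on some $\Gamma_j$ with $j\geq1$.
Let $S$ be the component of $\overline Z\times\overline Z$ that contains $\sigma$, and replace each $\Gamma_i$ by its intersection with $S$.
This intersection is empty or a graph of degree $p^{|i|}$. Moreover,
\begin{equation}\label{sum}
\sum_i\theta(p^{|i|},g)\leq2\sum_{i=1}^m\big(p^i+gp^{i/2}\big)<7T.
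\end{equation}

Let $\Gamma'=\sum_{i\neq j}\Gamma_i$. By Lemma~\ref{nef} and (\ref{sum}), the class $7TH-\Gamma'$ is nef.
With (\ref{degree}), this shows that the degree of $M(-\Gamma')$ on $\Gamma_j$ is at least
$$(\ell_1-7T)(p^j+1)>en+2g-2.$$
The curve $\Gamma_j$ has genus $g$ and contains at most $en$ pairs of $\Sigma$, none of which is on $\Gamma'$.
By Riemann--Roch, some section of $M(-\Gamma')|_{\Gamma_j}$ is nonzero at $\sigma$ and vanishes at the other pairs on $\Gamma_j$.

Since $\ell_1>2g-2+7T$, Lemma~\ref{vanishing} gives $H^1(S,M(-\Gamma'-\Gamma_j))=0$.
So this section extends to a section $F$ of $M$ on $S$ that vanishes along $\Gamma'$.
Set $F=0$ on the other components of $\overline Z\times\overline Z$.
Then $\sigma$ is the only pair of $\Sigma$ at which $F$ is nonzero, which contradicts (\ref{relation}).
\end{proof}

\subsection{Codes of small displacement rank}\label{displacement}
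Our last bound needs no curve.
Take $V_i=\F_q^2$ with the trace-symplectic form, and let $C$ be an $\F_q$-linear stabilizer.
Equivalently, the form $\Omega(c,c')=\sum_i\det(c_i,c_i')$ vanishes on $C$.
This covers the Hermitian construction, and it covers all stabilizer codes when $q$ is prime.

Let $X=\mathrm{diag}(X_1,\dots,X_n)$, where each $X_i$ is a $2\times2$ matrix over $\F_q$.
Borrowing a term from \cite{Kailath}, we call $\delta=\dim_{\F_q}(C+XC)/C$ the {\it displacement rank} of $C$ with respect to $X$.
Some condition is needed to exclude scalar $X$.

\begin{Theorem}\label{rank}
Let $C$ be an $\F_q$-linear stabilizer of a quantum MDS code of distance $d=k+1$.
Suppose that no $k+1$ of the matrices $X_i$ have the same characteristic polynomial. Then $d\leq4(q-1)\delta+1$.
\end{Theorem}
\begin{proof}
Let $C_a=\{c\,|\,X^uc\in C\hbox{ for }0\leq u\leq a\}$.
The space $C_1$ has codimension $\delta$ in $C$, and $C_{a+1}=\{c\in C_a\,|\,X^ac\in C_1\}$.
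Hence $C_a$ has codimension at most $a\delta$ in $C$. Take $a=2q-2$.

Let $X^*$ be obtained by replacing each block of $X$ by its adjugate.
It commutes with $X$ and is adjoint to $X$ for $\Omega$. Thus
$$\Omega\big(X^u(X^*)^vc,c'\big)=\Omega(X^uc,X^vc')=0\qquad(c,c'\in C_a,\ \ 0\leq u,v\leq a).$$
On the $i$th coordinate, $X+X^*$ and $XX^*$ are the trace and the determinant of $X_i$. For $\tau,\nu\in\F_q$, the operator
$$\big(1-(X+X^*-\tau)^{q-1}\big)\big(1-(XX^*-\nu)^{q-1}\big)$$
is therefore the projection onto the class of coordinates with trace $\tau$ and determinant $\nu$.
It has degree at most $a$ in each of $X$ and $X^*$.
So for every union $J$ of classes, the image of $C_a$ in $(\F_q^2)^J$ is isotropic, and has codimension at least $|J|$.

Every class has at most $k$ coordinates, so we can choose $J$ with $k/2\leq|J|\leq k$.
Then $C$ projects onto $(\F_q^2)^J$, and the image of $C_a$ has codimension at most $a\delta$.
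Hence $k/2\leq(2q-2)\delta$.
\end{proof}

\begin{Example}
Let $C$ be a Hermitian self-orthogonal MDS code, and let $X$ multiply the coordinates by suitable elements of $\F_{q^2}$.

$(1)$ Let $C$ be constacyclic, with all roots in $\F_{q^2}$ and a defining set made of $t$ runs of consecutive elements.
The powers of a primitive $n$th root of unity give $\delta\leq2t$, so $d\leq8t(q-1)+1$.

$(2)$ Let $C$ be a twisted GRS code in which $t$ basis monomials are altered.
The evaluation points give $\delta\leq4t+2$, so $d\leq8(2t+1)(q-1)+1$.

$(3)$ Let $C$ be an AG code on a curve with a function of degree $\gamma$ that is regular at the $P_i$.
Its values give $\delta\leq2\gamma$ and classes of size at most $2\gamma$.
Either $k<2\gamma$ or the theorem applies, so $d\leq8\gamma(q-1)+1$, whatever the genus.
\end{Example}

\section{Summary and comparisons}
Table 1 collects the upper bounds on the distance of a $q$-ary quantum MDS code, by the type of its stabilizer.

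{\small
\begin{longtable}{c|c|c|c}
\caption{Upper bounds for quantum MDS codes}\\\hline
Class & Stabilizer & Bound on $d$ & Reference\\\hline
$1$ & any & $n/2+1$ & \cite{Rains}\\\hline
$2$ & GRS, Hermitian form & $q+1$ & \cite{Ball}\\\hline
$3$ & genus $g$, Hermitian form & $g+\max\{q+1,\theta(q,g)\}$ & Theorem \ref{Hermitian}\\\hline
$4$ & genus $g$, any local forms & $\max\{\frac{n-2}{p+1}+2,\ \theta(q,g)+g\}$ & Theorem \ref{main}\\\hline
$5$ & $\F_{q^2}$-linear, $n=q^2+1$, $p\geq5$ & $\frac{q^2-1}{p+1}+2$ & Corollary \ref{optimal}\\\hline
$6$ & additive, genus $g$ & $\frac{n}{p+1}+O(q+g\sqrt q)$ & Theorem \ref{additive}\\\hline
$7$ & $\F_q$-linear, displacement rank $\delta$ & $4(q-1)\delta+1$ & Theorem \ref{rank}\\\hline
\end{longtable}
}

Table 2 evaluates Class 3 at four of the primes used in the examples of \cite{CLZ}.
Its last column is the bound that follows from Class 1 and $n\leq q^2+1$.

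\begin{longtable}{c|c|c|c|c|c}
\caption{Bounds on $d$ for the Hermitian construction}\\\hline
$q$ & $g=0$ & $g=1$ & $g=2$ & $g=5$ & Class $1$\\\hline
$11$ & $12$ & $13$ & $16$ & $28$ & $62$\\\hline
$17$ & $18$ & $19$ & $22$ & $36$ & $146$\\\hline
$23$ & $24$ & $25$ & $28$ & $43$ & $266$\\\hline
$29$ & $30$ & $31$ & $34$ & $50$ & $422$\\\hline
\end{longtable}

Table 3 concerns non-prime $q$. It lists the distance in Example~\ref{twisted}, and the genera for which Theorem~\ref{main} rules out a larger distance at every length $n\leq q^2+1$.

\begin{longtable}{c|c|c|c}
\caption{Optimality of Example \ref{twisted}}\\\hline
$q$ & $d$ attained & optimal for & Class $1$\\\hline
$16$ & $87$ & $g\leq15$ & $129$\\\hline
$27$ & $184$ & $g\leq27$ & $366$\\\hline
$64$ & $1367$ & $g\leq148$ & $2049$\\\hline
$81$ & $1642$ & $g\leq160$ & $3282$\\\hline
\end{longtable}

Our bounds do not reach codes outside these classes.
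For instance, AME states of $2q$ parties exist for odd $q$ \cite{HZ}, while the general upper bound is about $2q^2$ (see \cite{Scott}, \cite{Fifteen}).
Corollary~\ref{lowrate} and Theorem~\ref{rank} show that a family with $n/q\to\infty$, if there is one, can come neither from AG codes of genus $O(\sqrt q)$ nor from $\F_q$-linear stabilizers of bounded displacement rank.

\begin{thebibliography}{99}
\bibitem{Aly} S. A. Aly, A. Klappenecker, P. K. Sarvepalli, On quantum and classical BCH codes, IEEE Trans. Inform. Theory 53 (2007).
\bibitem{Ashikhmin} A. Ashikhmin, E. Knill, Nonbinary quantum stabilizer codes, IEEE Trans. Inform. Theory 47 (2001).
\bibitem{Ball} S. Ball, Some constructions of quantum MDS codes, Des. Codes Cryptogr. 89 (2021); arXiv:1907.04391.
\bibitem{Bombieri} E. Bombieri, Counting points on curves over finite fields (d'apr\`es S. A. Stepanov), S\'eminaire Bourbaki 430 (1973).
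\bibitem{MDS} B. Chen, J. Huang, H. Wu, G. Zhang, The linear MDS conjecture, arXiv:2612.43509.
\bibitem{CLZ} B. Chen, S. Ling, G. Zhang, Application of constacyclic codes to quantum MDS codes, IEEE Trans. Inform. Theory 61 (2015).
\bibitem{DI} P. Deligne, L. Illusie, Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham, Invent. Math. 89 (1987).
\bibitem{Grassl} M. Grassl, T. Beth, M. R\"otteler, On optimal quantum codes, Int. J. Quantum Inf. 2 (2004).
\bibitem{Grothendieck} A. Grothendieck, Sur une note de Mattuck--Tate, J. Reine Angew. Math. 200 (1958).
\bibitem{Hartshorne} R. Hartshorne, Algebraic Geometry, Springer, 1977.
\bibitem{HZ} M. Hontarenko, K. \.Zyczkowski, Absolutely maximally entangled states for odd prime power local dimension, arXiv:2609.11796.
\bibitem{Huber} F. Huber, M. Grassl, Quantum codes of maximal distance and highly entangled subspaces, Quantum 4 (2020); arXiv:1907.07733.
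\bibitem{JinXing} L. Jin, C. Xing, Euclidean and Hermitian self-orthogonal algebraic geometry codes and their application to quantum codes, IEEE Trans. Inform. Theory 58 (2012).
\bibitem{Kai} X. Kai, S. Zhu, P. Li, Constacyclic codes and some new quantum MDS codes, IEEE Trans. Inform. Theory 60 (2014).
\bibitem{Kailath} T. Kailath, S.-Y. Kung, M. Morf, Displacement ranks of matrices and linear equations, J. Math. Anal. Appl. 68 (1979).
\bibitem{Ketkar} A. Ketkar, A. Klappenecker, S. Kumar, P. K. Sarvepalli, Nonbinary stabilizer codes over finite fields, IEEE Trans. Inform. Theory 52 (2006).
\bibitem{Kleiman} S. L. Kleiman, Toward a numerical theory of ampleness, Ann. of Math. 84 (1966).
\bibitem{Matsumoto} R. Matsumoto, Improvement of Ashikhmin--Litsyn--Tsfasman bound for quantum codes, IEEE Trans. Inform. Theory 48 (2002).
\bibitem{MattuckTate} A. Mattuck, J. Tate, On the inequality of Castelnuovo--Severi, Abh. Math. Sem. Univ. Hamburg 22 (1958).
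\bibitem{Mumford} D. Mumford, Varieties defined by quadratic equations, in Questions on Algebraic Varieties, Cremonese, 1970.
\bibitem{Rains} E. M. Rains, Nonbinary quantum codes, IEEE Trans. Inform. Theory 45 (1999).
\bibitem{Scott} A. J. Scott, Multipartite entanglement, quantum-error-correcting codes, and entangling power of quantum evolutions, Phys. Rev. A 69 (2004).
\bibitem{TVZ} M. A. Tsfasman, S. G. Vl\u{a}du\c{t}, T. Zink, Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound, Math. Nachr. 109 (1982).
\bibitem{Vojta} P. Vojta, Mordell's conjecture over function fields, Invent. Math. 98 (1989).
\bibitem{WanZhu} R. Wan, S. Zhu, Galois self-orthogonal MDS codes with large dimensions, arXiv:2412.05011.
\bibitem{Waterhouse} W. C. Waterhouse, Abelian varieties over finite fields, Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969).
\bibitem{Fifteen} Absolutely maximally entangled states of fifteen qutrits do not exist, preprint, arXiv:2612.37243.
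\bibitem{Arcs} Arcs of size $q+1$ in odd characteristic, preprint, arXiv:2612.37589.
\bibitem{Beyond} Quantum MDS codes with $d>q+1$, preprint, arXiv:2612.17724.
\end{thebibliography}

\end{document}
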